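\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Classifying and Counting Symplectic Replacements of Linear Plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $k$-replaceable linear plumbings for every $k$, extending Simone's classification for $k=2$. We then find the order of growth of the number of $k$-replacements. A linear plumbing of $r$ spheres has $O_k(r^{\lfloor k/6\rfloor})$ of them, and this exponent is optimal for every $k$. In particular, the number of minimal symplectic fillings of Euler characteristic $k$ is bounded over all lens spaces if and only if $k\le5$.
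\end{abstract}

\maketitle

\section{Introduction}

The rational blowdown removes a plumbing from a symplectic 4-manifold and inserts a filling of Euler characteristic 1. Simone \cite{simone} proposed allowing fillings of any fixed Euler characteristic, and used one of the resulting operations to build an exotic $\mathbb{C}P^2\#6\overline{\mathbb{C}P^2}$. Two questions arise: which plumbings admit such an operation, and how many different fillings can be inserted? We study both for linear plumbings.

\begin{definition}[\cite{simone}]
Let $P$ be a negative-definite symplectic plumbing with strongly convex boundary. A \textit{$k$-replacement} of $P$ is a minimal, negative-definite strong symplectic filling $B$ of the contact manifold $\partial P$ with $\chi(B)=k$ and $b_3(B)=0$. If one exists, then $P$ is \textit{$k$-replaceable}.
\end{definition}

A \textit{string} is a finite sequence of integers that are at least 2, and $a^{[j]}$ stands for $j$ consecutive entries equal to $a$. The linear plumbing of a nonempty string $(m_1,\ldots,m_r)$ has weights $(-m_1,\ldots,-m_r)$. Its boundary is a lens space with the standard contact structure $\xi_{st}$. The \textit{buddings} of the string are
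\[(m_1+1,m_2,\ldots,m_r,2)\qquad\text{and}\qquad(2,m_1,\ldots,m_{r-1},m_r+1).\]
A \textit{Wahl string} is one obtained from $(4)$ by zero or more buddings.

Lisca \cite{lisca} listed the fillings of each individual $(L(p,q),\xi_{st})$. His work implies that the 1-replaceable linear plumbings are those of the Wahl strings. The main theorem of \cite{simone} sorts the 2-replaceable ones into four families. Our first result treats all $k$ at once.

\begin{definition}\label{def:block}
\textit{Blocks} are the strings generated by the following rules, which also give each block a \textit{rank}.
\begin{enumerate}[label=(\roman*)]
\item $(4)$ is a block of rank 1, and $(3,2^{[d-2]},3)$ is a block of rank $d$ for $d\ge2$.
\item The buddings of a block are blocks of the same rank.
\item If $C$ is a block of rank $d$, then $(2,C)$ and $(C,2)$ are blocks of rank $d+1$.
\item If $C,C'$ are blocks of ranks $d,d'$, then $(2,C,C',2)$ is a block of rank $d+d'$.
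\end{enumerate}
The empty string is not a block, but we give it rank 1.
\end{definition}

The rank is well defined, since by induction a block $(m_1,\ldots,m_r)$ has rank $2+\sum(3-m_i)$.

\begin{theorem}\label{thm:class}
Let $k\ge1$. A linear plumbing is $k$-replaceable if and only if its string can be written as
\[(C_0,z_1,C_1,z_2,\ldots,z_t,C_t),\]
where $t\ge0$, the $z_i\ge2$ are integers, each $C_i$ is a block or is empty, and the ranks of $C_0,\ldots,C_t$ add up to $k$.
\end{theorem}

\begin{remark}\label{rem:two}
The blocks of rank 1 are the Wahl strings. Those of rank 2 are obtained by zero or more buddings from $(2,W)$, $(W,2)$, $(3,3)$ or $(2,W,W',2)$, with $W,W'$ Wahl strings. So for $k=2$ we recover \cite[Theorem 1.4]{simone}: the case $t=1$ is family (a) there, and $t=0$ gives families (b)--(d). In family (b) the string $W$ must be nonempty, as the budding $(3,2)$ of $(2)$ is not 2-replaceable.
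\end{remark}

For each $k$, the theorem unwinds in this way into finitely many families. The next case reads as follows.

\begin{corollary}
Let $W$ denote a Wahl string, let $V,V',V''$ be Wahl strings or empty, and let $D$ be one of the rank 2 blocks of Remark \ref{rem:two}. A linear plumbing is 3-replaceable if and only if its string is either
\begin{enumerate}[label=(\alph*)]
\item $(V,z,V',z',V'')$, $(D,z,V)$ or $(V,z,D)$, with $z,z'\ge2$; or
\item obtained by zero or more buddings from $(3,2,3)$, $(2,D)$, $(D,2)$, $(2,W,D,2)$ or $(2,D,W,2)$.
\end{enumerate}
\end{corollary}

We turn to the second question. Let $N_k(P)$ be the number of $k$-replacements of a linear plumbing $P$, up to orientation-preserving diffeomorphism. It is known that $N_1(P)\le1$ and $N_2(P)\le2$. The latter bound comes from the theorem of Hacking, Tevelev and Urz\'ua on extremal P-resolutions \cite[Theorem 4.3]{htu}; see also \cite[Theorem 2.8]{uv}, and \cite[Appendix J.2]{evans} for the statement about fillings. Negrete \cite{negrete} recently classified the cyclic quotient singularities with two extremal P-resolutions. We know of no earlier bound independent of $P$ for any $k\ge3$. Our main result shows that such a bound exists for $k=3,4,5$ and for no larger $k$, and it gives the growth rate in all cases.

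\begin{theorem}\label{thm:count}
Let $k\ge1$ and $d=\lfloor k/6\rfloor$.
\begin{enumerate}[label=(\alph*)]
\item There is a constant $A_k$ such that every linear plumbing $P$ satisfies
\[N_k(P)\le A_k\,(s+1)^{d},\]
where $s$ is the number of weights of $P$ different from $-2$.
\item If $k\ge6$, then for every odd $h\ge5$ there is a linear plumbing of $dh+k-5d-1$ spheres, all of weight $-2$ or $-3$, with at least $\frac12(h-4)^d$ distinct simply connected $k$-replacements.
\end{enumerate}
In particular, $\sup_PN_k(P)$ is finite if and only if $k\le5$.
\end{theorem}

For $k=6$ the strings in (b) are $(2,3^{[h-2]},2)$. By work of Etnyre--Roy \cite{er} and Christian--Li \cite{cl}, the count extends to all contact structures on lens spaces.

\begin{corollary}\label{cor:lens}
Let $M_k(x)$ be the largest number of diffeomorphism types of minimal symplectic fillings of Euler characteristic $k$ of a contact lens space $(L(p,q),\xi)$ with $p\le x$. For large $x$, the ratio $M_k(x)/(\log x)^{\lfloor k/6\rfloor}$ lies between two positive constants depending only on $k$.
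\end{corollary}

\begin{remark}
What we count are the tuples in Lisca's classification. They also index the components of the reduced versal base of a cyclic quotient singularity \cite{chr,stevens}, and Lisca's fillings are the corresponding Milnor fibers \cite{npp}. So the bounds of Theorem \ref{thm:count} hold for the number of components with Milnor number $k-1$. We have not tried to optimize $A_k$, and we do not determine $\sup_P N_k(P)$ for $k=3,4,5$.
\end{remark}

\begin{remark}
Theorem \ref{thm:class} is a fairly direct consequence of Lisca's theorem and the Christophersen--Stevens description of its tuples by triangulated polygons. That an extension to $k\ge3$ should be possible was noted in \cite[Remark 1.5]{simone}. Rules (i) and (ii) alone give the T-strings of \cite{ksb}, and other ways of organizing Lisca's tuples appear in \cite{bo,fung}. Most of our work goes into Theorem \ref{thm:count}(a), whose proof views a filling as a way of folding a cyclic word onto itself. For related ideas, see Orevkov \cite{orevkov}, who uses reflections of a cyclic word to count factorizations of a 3-braid into two bands, and Bestvina--Feighn \cite{bf}, who prove a uniform bound for products of commutators in free groups. We do not use their results.
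\end{remark}

Section \ref{sec:cf} collects what we need on continued fractions and recalls Lisca's classification. Theorem \ref{thm:class} is proved in Section \ref{sec:class}. The examples of Theorem \ref{thm:count}(b) are built in Section \ref{sec:many}. Section \ref{sec:count} contains the proofs of Theorem \ref{thm:count}(a) and Corollary \ref{cor:lens}.

\section{Continued fractions}\label{sec:cf}

Write $[m_1,\ldots,m_r]=m_1-1/[m_2,\ldots,m_r]$, with $[m_r]=m_r$. If $m=(m_1,\ldots,m_r)$ is a string and $[m_1,\ldots,m_r]=p/q$ in lowest terms, then the plumbing of $m$ has boundary $L(p,q)$. The \textit{dual} of $m$ is the string $b=(b_1,\ldots,b_\ell)$ with $[b_1,\ldots,b_\ell]=p/(p-q)$. Riemenschneider's rule for the dual (\cite{riem}; see \cite[Theorem 4.1]{simone}) is equivalent to the following equality of words in two letters $\sL,\sR$:
\begin{equation}\label{eq:dual}
\omega(m):=\sR^{m_1-2}\,\sL\,\sR^{m_2-2}\,\sL\cdots\sL\,\sR^{m_r-2}=\sL^{b_1-2}\,\sR\,\sL^{b_2-2}\,\sR\cdots\sR\,\sL^{b_\ell-2}.
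\end{equation}
The map $\omega$ is a bijection from nonempty strings to words.

\subsection{Triangulations}

We triangulate convex $n$-gons, $n\ge3$, with labeled vertices, using noncrossing diagonals. The \textit{degree} $\deg i$ of a vertex $i$ is the number of triangles containing it, so the degrees add up to $3(n-2)$. An \textit{ear} is a vertex of degree 1. If $n\ge4$, then there are at least two ears, no two ears are adjacent, and the number of triangles with no boundary edge is two less than the number of ears. If $n\ge5$, then every ear has a neighbor of degree at least 3, since otherwise removing it would create adjacent ears.

\begin{definition}
Let $c=(c_i)$ assign an integer to each vertex of an $n$-gon. A triangulation \textit{fits} $c$ if $\deg i\le c_i$ for all $i$, and then $c_i-\deg i$ is its \textit{defect} at $i$. Let $F(c)$ be the number of triangulations that fit $c$. The \textit{excess} of $c$ is
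\[e(c)=\sum c_i-3(n-2).\]
\end{definition}

The defects of any triangulation fitting $c$ add up to $e(c)$.

Suppose $a=(a_0,\ldots,a_h)$, where $h\ge2$, $a_0,a_h\ge1$, and the other entries are at least 2. Put
\[\eta(a)=\sL^{a_0-1}\,\sR\,\sL^{a_1-2}\,\sR\cdots\sR\,\sL^{a_{h-1}-2}\,\sR\,\sL^{a_h-1}.\]
Every word with at least two letters $\sR$ is $\eta(a)$ for exactly one such $a$. Counting the letters of $\eta(a)$ gives
\begin{equation}\label{eq:excess}
e(a)=3+\#\sL-\#\sR.
\end{equation}

\subsection{Lisca's classification}

Let $b=(b_1,\ldots,b_\ell)$ be as above. Let $Z(b)$ be the set of admissible tuples $\mathbf v=(v_1,\ldots,v_\ell)$, in the sense of \cite{lisca}, with $[v_1,\ldots,v_\ell]=0$ and $v_i\le b_i$ for all $i$. We need only the following description \cite{chr,stevens}. If $\ell=1$, then $Z(b)=\{(0)\}$. If $\ell\ge2$, then setting $v_i=\deg i$ identifies $Z(b)$ with the set of triangulations of the polygon with vertices $0,1,\ldots,\ell$ that satisfy $\deg i\le b_i$ for $1\le i\le\ell$. There is no condition at the vertex 0.

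For $\mathbf v\in Z(b)$, surgery on a chain of unknots with framings $v_1,\ldots,v_\ell$ gives $S^1\times S^2$. The manifold $W_{p,q}(\mathbf v)$ is obtained from $S^1\times D^3$ by attaching $(-1)$-framed 2-handles along $b_i-v_i$ meridians of the $i$th unknot, for each $i$. Its Euler characteristic is $\sum(b_i-v_i)$.

\begin{theorem}[Lisca {\cite[Theorem 1.1]{lisca}}]\label{thm:lisca}
Up to orientation-preserving diffeomorphism, the minimal symplectic fillings of $(L(p,q),\xi_{st})$ are the manifolds $W_{p,q}(\mathbf v)$ with $\mathbf v\in Z(b)$. Two different tuples give the same manifold exactly when $q^2\equiv1\pmod p$ and each tuple is the reverse of the other.
\end{theorem}

These fillings can be taken to be strong, and they are negative-definite with $b_3=0$; see \cite[Section 5.1]{simone}. Hence the $k$-replacements of the plumbing of $m$ are the manifolds $W_{p,q}(\mathbf v)$ with $\mathbf v$ in
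\[Z_k(b)=\Big\{\mathbf v\in Z(b):\sum(b_i-v_i)=k\Big\}.\]

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

Call $\omega(C)$ a \textit{block word} if $C$ is a block. By Definition \ref{def:block}, block words are generated from the words $\sR\sL^{d-1}\sR$, $d\ge1$, by forming
\[\sR X\sL,\qquad \sL X\sR,\qquad \sL X,\qquad X\sL,\qquad \sL X\sL X'\sL\]
from block words $X,X'$. The rank of a block is $3+\#\sL-\#\sR$.

\begin{lemma}\label{lem:block}
The block words are exactly the words $\eta(a)$ for which some triangulation fits $a$. The rank of the corresponding block is $e(a)$.
\end{lemma}

\begin{proof}
The statement about the rank is \eqref{eq:excess}. We have $\sR\sL^{d-1}\sR=\eta(1,d+1,1)$, and the triangle fits $(1,d+1,1)$. Multiplying $\eta(a)$ by $\sL$ on either side increases $a_0$ or $a_h$ by one, so a triangulation that fits still fits. Next,
\begin{align*}
\sR\,\eta(a)\,\sL&=\eta(1,a_0+1,a_1,\ldots,a_{h-1},a_h+1),\\
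\sL\,\eta(a)\,\sL\,\eta(a')\,\sL&=\eta(a_0+1,a_1,\ldots,a_{h-1},a_h+a'_0+1,a'_1,\ldots,a'_{h'-1},a'_{h'}+1).
\end{align*}
Given triangulations fitting $a$ and $a'$, we fit the first sequence by attaching a triangle along the edge joining $0$ to $h$. We fit the second by attaching the two polygons, along the edges joining their first and last vertices, to two sides of a new triangle. The word $\sL\,\eta(a)\,\sR$ is handled symmetrically. Thus every block word has the stated form.

Conversely, suppose $T$ fits $a$. We induct on $h$. If $h=2$, then $\eta(a)=\sL^{a_0-1}(\sR\sL^{a_1-2}\sR)\sL^{a_2-1}$ is a block word. If $h\ge3$, remove the triangle $\{0,g,h\}$ of $T$ that contains the edge joining $0$ to $h$. If $g=1$, then what remains fits $a'=(a_1-1,a_2,\ldots,a_{h-1},a_h-1)$, and $\eta(a)=\sL^{a_0-1}\sR\,\eta(a')\,\sL$. The case $g=h-1$ is symmetric. Otherwise two polygons remain. If $u$ is the degree of $g$ in the first one, then their triangulations fit
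\[a'=(a_0-1,a_1,\ldots,a_{g-1},u)\quad\text{and}\quad a''=(a_g-1-u,a_{g+1},\ldots,a_{h-1},a_h-1),\]
and $\eta(a)=\sL\,\eta(a')\,\sL\,\eta(a'')\,\sL$. In each case the end entries of the new sequences are positive, because they bound degrees. By induction, $\eta(a)$ is a block word.
\end{proof}

\begin{lemma}\label{lem:factor}
Give the word $\sR$ cost $0$, the word $\sL$ cost $1$, and the word $\sL\,\omega(C)\,\sL$, for a block $C$, cost equal to the rank of $C$. Then $Z_k(b)\neq\emptyset$ if and only if $\sL\,\omega(m)\,\sL$ is a product of such words with total cost $k$.
\end{lemma}

\begin{proof}
If $\ell=1$, then $\sL\,\omega(m)\,\sL=\sL^{b_1}$ and both conditions say that $k=b_1$. Let $\ell\ge2$. A triangulation of the polygon with vertices $0,\ldots,\ell$ is specified by the vertices $1=g_0<g_1<\cdots<g_f=\ell$ joined to 0, together with a triangulation $T_j$ of the polygon $g_{j-1},g_{j-1}+1,\ldots,g_j$ for each $j\in\{1,\ldots,f\}$ with $g_j-g_{j-1}\ge2$. Call such $j$ \textit{wide}. The number $\phi_j$ of triangles containing both $0$ and $g_j$ is 1 for $j=0,f$ and is 2 otherwise.

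The triangulation lies in $Z(b)$ if and only if there are integers $d_0,\ldots,d_f\ge0$ and, for wide $j$, sequences $a^j=(a^j_-,b_{g_{j-1}+1},\ldots,b_{g_j-1},a^j_+)$ such that $T_j$ fits $a^j$ and
\[b_{g_j}-\phi_j=a^j_++d_j+a^{j+1}_-\qquad(0\le j\le f).\]
Here $a^j_\pm=0$ if $j$ is not wide. In that case $\sum(b_i-v_i)=\sum d_j+\sum_{j\text{ wide}}e(a^j)$.

Put $X_j=\sL\,\eta(a^j)\,\sL$ if $j$ is wide and $X_j=\sR$ otherwise. By \eqref{eq:dual}, the relations between $b$, the $a^j$ and the $d_j$ say exactly that
\[\sL\,\omega(m)\,\sL=\sL^{d_0}X_1\sL^{d_1}\cdots X_f\sL^{d_f}.\]
Both directions now follow from Lemma \ref{lem:block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The $r+1$ letters $\sL$ of $\sL\,\omega(m)\,\sL=\sL\sR^{m_1-2}\sL\cdots\sL\sR^{m_r-2}\sL$ separate and surround the entries of $m$. In a factorization as in Lemma \ref{lem:factor}, a factor $\sL\,\omega(C)\,\sL$ marks a substring $C$ of $m$ and uses the separators at both of its ends. So a factorization amounts to a choice of substrings that are blocks and are pairwise disjoint and nonadjacent. Let $z_1,\ldots,z_t$ be the unmarked entries. Each of the $t+1$ slots before, between and after them holds either one marked block or nothing. The empty slots correspond to the factors $\sL$, each of cost 1. Hence the total cost is the sum of the ranks in the theorem.
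\end{proof}

\section{Plumbings with many $k$-replacements}\label{sec:many}

In this section we prove Theorem \ref{thm:count}(b). Let $h\ge5$ be odd. The zigzag triangulation of an $h$-gon, whose diagonals form a path, has two ears, two vertices of degree 2, and $h-4$ vertices of degree 3. Each ear is adjacent to a vertex of degree 2. A rotation preserving the zigzag has odd order and permutes the two ears, so it is trivial. Thus there are $h-4$ different rotated zigzags in which a prescribed vertex has degree 3.

Let $\ell=d(h-1)$. Divide the polygon with vertices $0,\ldots,\ell$ into the $h$-gons
\[\{0,\ (j-1)(h-1)+1,\ \ldots,\ j(h-1)\},\qquad1\le j\le d,\]
and the $d-1$ triangles between them. For $1\le i\le\ell$, set $b_i=4$ if $i$ is a vertex of one of these triangles and $b_i=3$ otherwise. Then increase $b_1$ by $k-6d$. Let $P$ be the plumbing whose string has dual $b$. The word \eqref{eq:dual} has no two consecutive letters $\sR$, so all weights of $P$ are $-2$ or $-3$. The number of spheres is $1+\sum(b_i-2)=dh+k-5d-1$.

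In each $h$-gon choose a rotated zigzag having degree 3 at the vertex 0. Each zigzag contributes $2+2+1+1=6$ to $\sum(b_i-v_i)$, and the increase of $b_1$ contributes $k-6d$. This gives $(h-4)^d$ elements of $Z_k(b)$. By Theorem \ref{thm:lisca}, they yield at least $\frac12(h-4)^d$ distinct $k$-replacements.

Finally, $\pi_1(W_{p,q}(\mathbf v))$ is the quotient of $H_1(S^1\times S^2)$ by the meridians $\mu_i$ with $v_i<b_i$. With suitable orientations $\mu_{i-1}+\mu_{i+1}=v_i\mu_i$, so any two consecutive meridians generate $H_1(S^1\times S^2)$. An ear of a zigzag and its neighbor of degree 2 give two consecutive indices with $v_i<b_i$. Hence all these replacements are simply connected.\qed

\section{Proof of Theorem \ref{thm:count}(a)}\label{sec:count}

We will deduce the upper bound from the following count of triangulations.

\begin{theorem}\label{thm:tri}
For every $k\ge0$ there is a constant $A'_k$ with the following property. If $c$ has excess $k$ and at most $\mu$ entries greater than $2$, where $\mu\ge1$, then $F(c)\le A'_k\,\mu^{\lfloor k/6\rfloor}$.
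\end{theorem}

The proof is by induction on $k$. We show that a triangulation either has one of boundedly many ears, or splits in one of boundedly many ways, or has six units of defect in one of $O(\mu)$ arrangements.

Until Section \ref{sec:end}, fix $c=(c_i)_{i\in\Z/n}$ as in the theorem, with $n\ge5$, $k\ge1$, and all $c_i\ge2$. The letter $T$ denotes a triangulation that fits $c$. All constants implied by $O(\cdot)$ depend only on $k$.

\subsection{Cuts and the Key Proposition}

Extend $c$ periodically to $i\in\Z$ and form the bi-infinite word
\[w=\cdots\sR\,\sL^{c_i-2}\,\sR\,\sL^{c_{i+1}-2}\,\sR\cdots.\]
It repeats after $N=\sum_{i=1}^n(c_i-1)=2n-6+k$ letters. A \textit{position} is a gap between consecutive letters. We number the positions by $\Z$ and write $w[x,y]$ for the word between $x$ and $y$.

The vertex $i$ \textit{owns} the $c_i-1$ positions between the two letters $\sR$ that surround $\sL^{c_i-2}$. Let $o(x)\in\Z$ be the owner of $x$. Then $o(x+N)=o(x)+n$, and $w[x,y]$ contains $o(y)-o(x)$ letters $\sR$. If $o(x)=i$, let $\alpha(x)-1$ and $\beta(x)-1$ be the numbers of letters of $\sL^{c_i-2}$ to the right and to the left of $x$. Thus the positions owned by $i$ correspond to the ways of writing $c_i=\alpha+\beta$ with $\alpha,\beta\ge1$.

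\begin{definition}
A \textit{cut} is a pair of positions $(x,y)$ whose owners $i,j$ satisfy $i+2\le j\le i+n-2$. Its \textit{opposite} is the cut $(y,x+N)$. Put
\[c(x,y)=(\alpha(x),c_{i+1},\ldots,c_{j-1},\beta(y)).\]
We say that $(x,y)$ is a \textit{cut of $T$} if $ij$ is a diagonal of $T$, the inner half of $T$ (on the vertices $i,\ldots,j$) fits $c(x,y)$, and the outer half (on $j,\ldots,i+n$) fits $c(y,x+N)$.
\end{definition}

Cuts are counted modulo translation by $N$. The opposite of a cut of $T$ is again a cut of $T$. Note that $\eta(c(x,y))=w[x,y]$, and that the excesses of $c(x,y)$ and $c(y,x+N)$ add up to $k$. All of these notions are preserved by reversing the cyclic order of the polygon, which reverses $w$.

\begin{proposition}[Key Proposition]\label{prop:key}
There are a set $\mathcal V$ of $O(1)$ vertices, a set $\mathcal C$ of $O(1)$ cuts, and a set $\mathcal D$ of $O(\mu)$ vectors in $\Z_{\ge0}^{\,n}$ with coordinate sum $6$, all depending only on $c$, such that every $T$ satisfies one of the following:
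\begin{itemize}
\item $T$ has an ear in $\mathcal V$;
\item $T$ has a cut in $\mathcal C$; or
\item $T$ fits $c-\delta$ for some $\delta\in\mathcal D$.
\end{itemize}
\end{proposition}

We begin with the basic properties of cuts.

\begin{lemma}\label{lem:cuts}
Let $(x,y)$ be a cut of $T$, with owners $i,j$.
\begin{enumerate}
\item We have $1\le e(c(x,y))\le k-1$. The defects of $T$ at $i,\ldots,j$ add up to at least $e(c(x,y))$.
\item If $w[x,y]$ contains at least three letters $\sR$, and its first and last letters differ, then $(x+1,y-1)$ is a cut of $T$.
\item The cuts of $T$ with an endpoint congruent to $x$ modulo $N$ lie on at most $k+1$ diagonals.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each half has an ear other than $i$ and $j$, and its defect is positive because the entries of $c$ are at least 2. So both excesses are positive. The defect of $T$ at $i$, or at $j$, is the sum of the defects of the two halves there. This gives the second statement.

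(2) By symmetry we may assume that the first letter is $\sR$ and the last is $\sL$. Then $\alpha(x)=1$, so $\{i,i+1,j\}$ is a triangle of $T$. As $j-i\ge3$, the vertices $i+1$ and $j$ span a diagonal. Move this triangle from the inner half to the outer half. At $j$, the inner degree falls by one and the outer degree rises by one, while $\beta(y-1)=\beta(y)-1$ and $\alpha(y-1)=\alpha(y)+1$. At $i+1$, the outer degree is $1=\beta(x+1)$ and the inner degree is at most $c_{i+1}-1=\alpha(x+1)$. So both new halves fit.

(3) A diagonal at $i$ is determined by the number $a$ of triangles at $i$ on the same side of it as the edge $\{i,i+1\}$. For a cut with endpoint $x$ we need $\deg i-\beta(x)\le a\le\alpha(x)$. This allows at most $c_i-\deg i+1\le k+1$ values.
\end{proof}

The \textit{mirror} $X^*$ of a word $X$ is obtained by reversing $X$ and exchanging $\sL$ with $\sR$. A \textit{strip} of $T$ of length $\lambda\ge1$ is a sequence $(x+t,y-t)$, $0\le t\le\lambda$, of cuts of $T$ such that
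\[w[y-\lambda,y]=w[x,x+\lambda]^*.\]
Its \textit{sides} are the intervals $[x,x+\lambda]$ and $[y-\lambda,y]$. By passing to opposite cuts, either side can be made the first one. A subinterval of a side, of positive length, is a side of a shorter strip.

A \textit{division} of $w$ into $j$ intervals is given by a set of endpoints consisting of $j\ge1$ residue classes of positions modulo $N$. Put $K=13k$.

\begin{lemma}\label{lem:division}
For every $T$ there is a division of $w$ into at most $K$ intervals, each of which is a single letter or a side of a strip of $T$.
\end{lemma}

\begin{proof}
To the end of a diagonal at a vertex $i$, assign the position $x$ owned by $i$ for which $\alpha(x)$ is the number $a$ in the proof of Lemma \ref{lem:cuts}(3). The positions assigned to the two ends of a diagonal form a cut of $T$.

Call a triangle \textit{good} if it has exactly one boundary edge $\{i,i+1\}$ and the defect at $i+1$ is zero. Let $j$ be its third vertex, and let $(x,y)$ be the cut assigned to $ij$. Then $\alpha(x)=1$, and the cut assigned to the diagonal from $i+1$ to $j$ is $(x+1,y-1)$. Moreover $w[x,x+1]=\sR$ and $w[y-1,y]=\sL$. We say that the triangle \textit{uses} these two letters. The letter $\sR$ determines the boundary edge of the triangle and the letter $\sL$ determines its corner at $j$, so no letter is used twice.

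Every ear has positive defect. So at most $k$ triangles have two boundary edges, and at most $k-2$ have none. At most $k$ others fail to be good. Hence there are at least $n-3k$ good triangles, and at most $N-2(n-3k)=7k-6$ letters are unused modulo $N$.

Form the graph whose nodes are the $n-3$ diagonals, with one edge for each good triangle. It has no cycles, since the dual graph of $T$ is a tree, and each node meets at most two edges. It is therefore a union of at most $3k-3$ paths. Consecutive triangles of a path lie on opposite sides of their common diagonal, so they move its cut to $(x+1,y-1)$ and to $(x-1,y+1)$. Thus each path with an edge gives a strip. The sides of these strips and the unused letters form a division into at most $13k-12$ intervals.
\end{proof}

\subsection{Periods}

An integer $d\ge1$ is a \textit{period} of a word $X$ if any two letters of $X$ at distance $d$ agree. This is automatic when $d$ is at least the length of $X$. Let $\per X$ be the least period, and write $\per[x,y]$ for $\per w[x,y]$. Passing to a subword does not increase $\per$, and $\per X^*=\per X$. We use the theorem of Fine and Wilf \cite{fw}: a word of length at least $d+d'$ with periods $d$ and $d'$ has period $\gcd(d,d')$.

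\begin{lemma}\label{lem:per}\hfill
\begin{enumerate}
\item A subword of $X$ of length at least $2\per X$ has the same least period as $X$.
\item If two intervals of least period at most $d$ share at least $2d$ letters, then both intervals and their union have the same least period.
\item Two different occurrences of $X$ in $w$ differ by a shift of at least $\per X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the least period of the subword divides $\per X$ by the Fine--Wilf theorem. The subword contains a full period of $X$, so this divisor is a period of $X$. In (2), each interval has the same least period as the overlap, by (1). This number is at most the length of the overlap, so it is a period of the union. In (3), the shift is a period of $X$.
\end{proof}

Let $\sigma$ be the least integer such that $w$ has a division into at most $K$ intervals, each of least period at most $\sigma$. Fix one such division. We call its intervals the \textit{reference intervals} and its endpoints the \textit{anchors}. These choices do not depend on $T$. Put
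\[H=7(K+1)\sigma.\]
There are three cases:
\begin{enumerate}
\item[1.] $\sigma=1$;
\item[2.] $\sigma\ge2$, and every reference interval of least period $\sigma$ is shorter than $H$;
\item[3.] $\sigma\ge2$, and some reference interval of least period $\sigma$ has length at least $H$.
\end{enumerate}
Lemmas \ref{lem:case1}, \ref{lem:case2} and \ref{lem:case3} prove the Key Proposition in these three cases.

\begin{lemma}[Case 1]\label{lem:case1}
There is a set of at most $2K$ vertices containing every ear of every $T$.
\end{lemma}

\begin{proof}
Every maximal run of letters $\sL$ begins at an anchor. So at most $K$ vertices have $c_i\ge3$, and every ear is adjacent to one of them.
\end{proof}

\begin{lemma}[Case 2]\label{lem:case2}
There is a set of $O(1)$ cuts containing a cut of every $T$.
\end{lemma}

\begin{proof}
By the minimality of $\sigma$, some interval of the division in Lemma \ref{lem:division} has least period at least $\sigma$. As $\sigma\ge2$, it is a side of a strip. Take a minimal subinterval $[x,x+\lambda]$ of least period at least $\sigma$. Then $\lambda\ge\sigma$. Also $\lambda<2\sigma$, by Lemma \ref{lem:per}(2) applied with $d=\sigma-1$ to its two maximal proper subintervals. It is the first side of a strip $(x+t,y-t)$ of $T$, and we may assume that $0\le x<N$.

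Call a position \textit{near} if it is within $H$ of an anchor. Each side of our strip either contains an anchor or lies in a reference interval. In the second case that interval has least period exactly $\sigma$, so it is shorter than $H$. Thus all positions of both sides are near. They lie in $[0,2N]$, where the near positions form $O(1)$ intervals of length $O(\sigma)$. If $\sigma\le3$, this leaves $O(1)$ possibilities for $(x,y)$.

Suppose $\sigma\ge4$, and let $\rho=\lfloor\sigma/4\rfloor\ge\sigma/7$. For each near multiple $g$ of $2\rho$ in $[0,2N]$, take the shortest interval of least period greater than $\rho$ that starts at $g$, and the shortest one that ends at $g$, when they exist. This defines a family $\mathcal I$ of $O(1)$ intervals, independent of $T$.

Since $\lambda\ge4\rho$, the side $[x,x+\lambda]$ contains two consecutive multiples $g$ and $g+2\rho$ of $2\rho$. By Lemma \ref{lem:per}(2), one of $[x,g+2\rho]$ and $[g,x+\lambda]$ has least period greater than $\rho$. So the side contains some $[u,u']\in\mathcal I$. Then $(u,x+y-u)$ is a cut of $T$. Its second endpoint is a near position at which an occurrence of $w[u,u']^*$ ends. By Lemma \ref{lem:per}(3), such positions are more than $\rho$ apart. Hence there are $O(1)$ of them for each member of $\mathcal I$.
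\end{proof}

\subsection{The periodic case}

Throughout this subsection we are in Case 3. In particular $H\le N$.

\begin{definition}
A position $x$ is \textit{deep} if $\per[x-3\sigma,x+3\sigma]=\sigma$. Let $E$ be the set of deep positions adjacent to a position that is not deep. A cut $(x,y)$ is \textit{periodic} if $x$ is deep and
\[w[y-3\sigma,y+3\sigma]=w[x-3\sigma,x+3\sigma]^*.\]
A position $z$ is a \textit{center} if $(z-2,z+2)$ is a periodic cut. It is a \textit{tip of $T$} if this periodic cut is a cut of $T$.
\end{definition}

Both endpoints of a periodic cut are deep, and its opposite is periodic. The set $E$ may be empty, and then $\dist(x,E)=\infty$. If $x$ is deep and $\dist(x,E)>D$, then every position within $D$ of $x$ is deep. Since $\sigma\ge2$, any $\sigma$ consecutive letters within $3\sigma$ of a deep position include an $\sR$. In particular,
\begin{equation}\label{eq:owners}
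\text{if $x$ is deep and $|x'-x|\ge\sigma$, then $o(x')\ne o(x)$.}
\end{equation}

Let $\mathcal C$ be the set of periodic cuts with one endpoint in $E$ and the other within $4H$ of $E$.

\begin{lemma}\label{lem:few}
Modulo $N$, the sets $E$ and $\mathcal C$ have $O(1)$ elements and there are at most $2\mu$ centers. Distinct centers are at least $\sigma/2$ apart.
\end{lemma}

\begin{proof}
Suppose $x$ is deep and $x+1$ is not. By Lemma \ref{lem:per}(1), $\per[x-3\sigma,x+3\sigma+1]>\sigma$, so this interval contains an anchor. There is no deep $x'$ with $x<x'\le x+\sigma$, since Lemma \ref{lem:per}(2) and (1) would then make $x+1$ deep. So each anchor accounts for $O(1)$ such positions $x$. The same holds with $x-1$ in place of $x+1$, which bounds $E$.

Once one endpoint of a periodic cut is fixed, the other is the midpoint of an occurrence of a fixed word of least period $\sigma$. As $H=O(\sigma)$, Lemma \ref{lem:per}(3) bounds $\mathcal C$.

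If $z$ is a center, then $w[z-3\sigma,z+3\sigma]$ is its own mirror. So the two letters next to $z$ differ, and $z$ is an end of one of the at most $\mu$ maximal runs of letters $\sL$. The word $X=w[z-\sigma,z+\sigma]$ satisfies $X^*=X$, and $\per X=\sigma$ by Lemma \ref{lem:per}(1). If $z'$ were a center with $0<z'-z<\sigma/2$, then reflection about $z'$ would give a second occurrence of $X$, shifted by $2(z'-z)<\sigma$. This contradicts Lemma \ref{lem:per}(3).
\end{proof}

\begin{lemma}\label{lem:dense}
If $\per[u,u+H]=\sigma$, then every $T$ has two periodic cuts $(x,y)$ and $(x+\sigma,y-\sigma)$ with $u+3\sigma\le x\le u+H$.
\end{lemma}

\begin{proof}
As $H\le N$, the division of Lemma \ref{lem:division} breaks $[u,u+H]$ into at most $K+1$ parts. So $[u,u+H]$ contains the first side of a strip of length $7\sigma$. By Lemma \ref{lem:per}(1), the cuts of this strip with $t=3\sigma$ and $t=4\sigma$ are periodic.
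\end{proof}

The next two lemmas give two ways of moving a periodic cut inward.

\begin{lemma}[Sliding]\label{lem:slide}
Let $(x,y)$ be a periodic cut of $T$.
\begin{enumerate}
\item If $w[x,y]$ contains only two letters $\sR$, then $(x,y)=(z-2,z+2)$ for a tip $z$ of $T$.
\item If it contains at least three, and $x+1$ and $y-1$ are deep, then $(x+1,y-1)$ is a periodic cut of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The word $w[x,x+3\sigma]$ contains at least three letters $\sR$, so $y<x+3\sigma$. The mirror condition then gives $w[x,y]^*=w[x,y]$. So this word also has exactly two letters $\sL$, and $y=x+4$.

(2) The first and last letters of $w[x,y]$ differ by the mirror condition, so Lemma \ref{lem:cuts}(2) applies. Each of the two windows of length $6\sigma$ loses one letter and gains one. The new letter is determined by the period $\sigma$, so the mirror condition persists.
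\end{proof}

\begin{lemma}[Jumping]\label{lem:jump}
Let $(x,y)\notin\mathcal C$ be a periodic cut of $T$ with an endpoint in $E$. Then $T$ has a periodic cut $(x',y')$ such that $[o(x'),o(y')]\subsetneq[o(x),o(y)]$ and such that $(x'+y')-(x+y)$ is within $3H$ of a difference of two elements of $E$.
\end{lemma}

\begin{proof}
By symmetry assume that $y\in E$. Then $\dist(x,E)>4H$, and so
\begin{equation}\label{eq:far}
x+4H<y<x+N-4H.
\end{equation}
Let $i=o(x)$ and $j=o(y)$. All positions within $4H$ of $x$ are deep, so $\per[x,x+H]=\sigma$ by Lemma \ref{lem:per}(2) and (1). Lemma \ref{lem:dense} gives a periodic cut of $T$ with an endpoint $x'\in[x+3\sigma,x+H]$. By \eqref{eq:owners} and \eqref{eq:far}, $i<o(x')<j$. Diagonals of $T$ do not cross, so the other endpoint has a translate $y'$, by a multiple of $N$, with $i\le o(y')\le j$. By \eqref{eq:owners},
\[x-\sigma<y'<y+\sigma.\]
Put $u=\min(x',y')$ and $v=\max(x',y')$. Then $(u,v)$ is a periodic cut of $T$.

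We claim that $\dist(y',E)\le2H$. Suppose not. Then $y'<y-2H$, because $y\in E$, and hence $v<y-2H$. Moreover, all positions within $2H$ of $u$ or $v$ are deep. For $0\le t\le H+\sigma$ we have
\[v+t\le y-\sigma\qquad\text{and}\qquad u-t+N\ge y+3\sigma,\]
the latter by \eqref{eq:far}. So $w[v+t,u-t+N]$ contains $w[y,y+3\sigma]$, and with it three letters $\sR$. We may therefore apply Lemma \ref{lem:slide}(2) to the opposite cut $(v,u+N)$ a total of $H+\sigma$ times. It follows that $(u_1,v_1)=(u-H-\sigma,\,v+H+\sigma)$ is a cut of $T$. It satisfies
\[u_1\le x-\sigma,\qquad x+\sigma\le v_1\le y-\sigma,\qquad y+\sigma\le u_1+N.\]
By \eqref{eq:owners}, $o(u_1)<i<o(v_1)<j<o(u_1)+n$. Thus two diagonals of $T$ cross, and this contradiction proves the claim.

Choose $\epsilon\in E$ with $|y'-\epsilon|\le2H$. Since $|x-\epsilon|>4H$ and $y'>x-\sigma$, we get $y'>x+2H>x'$. So $(x',y')=(u,v)$ is a periodic cut of $T$ with $i<o(x')<o(y')\le j$. Finally,
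\[(x'+y')-(x+y)=(\epsilon-y)+(x'-x)+(y'-\epsilon)\]
is within $3H$ of $\epsilon-y$.
\end{proof}

Let $M$ be $k+1$ times the number of elements of $E$ modulo $N$. Let $S\subset\Z$ be the set of sums of at most $M$ differences of elements of $E$, including the empty sum. By Lemma \ref{lem:few}, $M=O(1)$ and $S$ meets $O(1)$ residue classes modulo $N$.

\begin{lemma}\label{lem:tip}
Suppose $T$ has no cut in $\mathcal C$, and let $(x,y)$ be a periodic cut of $T$. Then $T$ has a tip $z$ such that $[o(z-2),o(z+2)]\subset[o(x),o(y)]$ and such that $2z-(x+y)$ is within $3HM$ of $S$.
\end{lemma}

\begin{proof}
Start from $(x,y)$ and repeat the following step. If the word between the endpoints of the current cut has only two letters $\sR$, stop. Otherwise, apply Lemma \ref{lem:jump} if an endpoint lies in $E$, and Lemma \ref{lem:slide}(2) if not. The interval of owners shrinks strictly at each step. So the process stops, and by Lemma \ref{lem:slide}(1) it stops at a cut $(z-2,z+2)$ with $z$ a tip.

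The cuts from which we jump lie on distinct diagonals, and each has an endpoint in $E$. By Lemma \ref{lem:cuts}(3) there are at most $M$ jumps. A slide preserves the sum of the endpoints, and the effect of a jump on this sum is given by Lemma \ref{lem:jump}.
\end{proof}

\begin{lemma}[Case 3]\label{lem:case3}
There is a set $\mathcal D$ of $O(\mu)$ vectors in $\Z_{\ge0}^{\,n}$ with coordinate sum $6$ such that every $T$ with no cut in $\mathcal C$ fits $c-\delta$ for some $\delta\in\mathcal D$.
\end{lemma}

\begin{proof}
By the assumption of Case 3 and Lemma \ref{lem:per}(1), some interval of length $H$ has least period $\sigma$. So Lemma \ref{lem:dense} gives periodic cuts $(x,y)$ and $(x+\sigma,y-\sigma)$ of $T$. Apply Lemma \ref{lem:tip} to $(x+\sigma,y-\sigma)$ and to $(y,x+N)$, obtaining tips $z$ and $z'$.

The word $w[z-2,z+2]$ is its own mirror, so it has two letters of each kind. Hence $[o(z-2),o(z+2)]$ consists of three vertices, and $e(c(z-2,z+2))=3$ by \eqref{eq:excess}. By Lemma \ref{lem:cuts}(1), the defects of $T$ at these vertices add up to at least 3. The same holds for $z'$. By \eqref{eq:owners}, the three vertices for $z$ lie strictly between $o(x)$ and $o(y)$, whereas those for $z'$ lie in $[o(y),o(x)+n]$. So the two triples are disjoint modulo $n$. It follows that $T$ fits $c-\delta$ for some $\delta\ge0$ of sum 6 supported on these six vertices. Given $z$ and $z'$, there are $O(1)$ such vectors.

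It remains to count the pairs $(z,z')$ modulo $N$. By Lemma \ref{lem:few}, there are at most $2\mu$ choices of $z$. The two cuts we started from have the same endpoint sum modulo $N$. So $2(z'-z)$ is, modulo $N$, within $6HM$ of a difference of two elements of $S$. For fixed $z$, this confines $z'$ modulo $N$ to $O(1)$ intervals of length $O(\sigma)$ that do not depend on $T$. Centers are at least $\sigma/2$ apart, so there are $O(1)$ choices of $z'$.
\end{proof}

This completes the proof of the Key Proposition.

\subsection{Conclusion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
We induct on $k$, noting that $F$ vanishes on sequences of negative excess. If some $c_i\le0$, then $F(c)=0$, and if $n\le4$, then $F(c)\le2$. If $n\ge5$ and $c_i=1$, then $i$ is an ear of every triangulation that fits $c$. Deleting $c_i$ and lowering its two neighbors by one then preserves $F$ and the excess, and creates no new entry greater than 2. So we may assume that $n\ge5$ and that all $c_i\ge2$. If $k=0$, then $F(c)=0$, because an ear would have positive defect.

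Let $k\ge1$ and apply the Key Proposition. A triangulation with an ear at $i$ fits the sequence $c^{(i)}$ obtained by lowering $c_i$ by one. A triangulation with a given cut is determined by its two halves. Hence
\[F(c)\le\sum_{i\in\mathcal V}F(c^{(i)})+\sum_{(x,y)\in\mathcal C}F(c(x,y))\,F(c(y,x+N))+\sum_{\delta\in\mathcal D}F(c-\delta).\]
Every sequence on the right has at most $\mu$ entries greater than 2. The first sum is $O(\mu^{\lfloor(k-1)/6\rfloor})$ by induction. In a nonzero term of the second sum, the excesses are $j$ and $k-j$ with $1\le j\le k-1$, by Lemma \ref{lem:cuts}(1). Since $\lfloor j/6\rfloor+\lfloor(k-j)/6\rfloor\le\lfloor k/6\rfloor$, this sum is $O(\mu^{\lfloor k/6\rfloor})$. The third sum vanishes if $k\le5$. Otherwise it is $O(\mu\cdot\mu^{\lfloor(k-6)/6\rfloor})=O(\mu^{\lfloor k/6\rfloor})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(a)]
Let $b=(b_1,\ldots,b_\ell)$ be the dual of the string of $P$. By Theorem \ref{thm:lisca}, $N_k(P)\le|Z_k(b)|$, and this is at most 1 if $\ell=1$. Let $\ell\ge2$. In every triangulation in $Z_k(b)$, the vertex 0 has the same degree
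\[b_0:=3(\ell-1)+k-\sum_{i=1}^\ell b_i.\]
So all of these triangulations fit $c=(b_0,b_1,\ldots,b_\ell)$, which has excess $k$. The word \eqref{eq:dual} has $s$ maximal runs of letters $\sR$, and hence at most $s+1$ maximal runs of letters $\sL$. Thus $c$ has at most $s+2$ entries greater than 2. By Theorem \ref{thm:tri},
\[N_k(P)\le A'_k(s+2)^d\le2^dA'_k(s+1)^d.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lens}]
Fillable contact structures are tight, and the only universally tight structure on $L(p,q)$, up to coorientation, is $\xi_{st}$. By \cite[Theorem 1.1]{er}, a minimal filling of any other tight structure is diffeomorphic to a minimal filling of $\xi_{st}$. So it suffices to consider $\xi_{st}$.

The numerators $p_j$ of $[m_1,\ldots,m_j]$ increase with $j$ and satisfy $p_j=m_jp_{j-1}-p_{j-2}$. Therefore $\prod(m_i-1)\le p\le\prod m_i$. The first inequality gives $s\le\log_2p$, so the upper bound follows from Theorem \ref{thm:count}(a). By the second, the plumbings of Theorem \ref{thm:count}(b) have $p\le3^{dh+k}$. For $k\ge6$, the lower bound follows on taking the largest odd $h$ with $3^{dh+k}\le x$. For $k\le5$ it asks only for one $k$-replaceable plumbing, which Theorem \ref{thm:class} provides.
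\end{proof}

\end{document}
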